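\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\QM}{\mathsf{QM}}
\newcommand{\sC}{\mathsf C}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
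\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\title[Elliptic curves in moduli spaces of Higgs bundles]{Elliptic curves in moduli spaces of Higgs bundles and genus one mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the virtual number of maps from a fixed elliptic curve to the moduli spaces of stable $\SL_r$ and $\PGL_r$ Higgs bundles, in every rank $r$ and for every determinant of degree coprime to $r$. The counts are refined by a pair of $r$-torsion line bundles and their Weil pairing. In rank two, this proves Nesterov's conjectural formulas for the quasimap invariants of Higgs bundles of odd degree. As a consequence, we prove in every rank that the genus one series of a Hausel--Thaddeus mirror pair are exchanged by $\tau\mapsto-1/\tau$.
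\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g\geq2$, and let $r\geq2$ and $d$ be coprime integers. Let $M$ be the moduli space of stable Higgs bundles of rank $r$ on $X$, with fixed determinant of degree $d$ and trace-free Higgs field. The group $\Gamma=\Pic^0(X)[r]$ acts on $M$, and the orbifold $\hat M=[M/\Gamma]$ parametrizes $\PGL_r$ Higgs bundles. Hausel and Thaddeus \cite{HT} proposed that these spaces, equipped with suitable gerbes, are mirror to each other. The predicted equality of Hodge numbers is now a theorem \cite{GWZ,MS}.

Much less is known about the curves in these spaces. Nesterov \cite{N1} asked what mirror symmetry says about them, and conjectured an answer in prime rank for maps from a fixed elliptic curve. We compute these invariants of $M$ and $\hat M$ in every rank and deduce their mirror symmetry.

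\subsection{Genus one invariants}

A map from an elliptic curve $E$ to $\hat M$ has two degrees. The first is the degree $w\in\ZZ$ of the ample generator $\Theta$ of $\Pic(M)$. The second is the degree $a\in\ZZ_r=\ZZ/r\ZZ$ of the gerbe of liftings of the universal projective bundle. Maps with $w>0$ can be counted modulo the translations of $E$, using either stable maps or quasimaps. We write $\check\QM{}^a_w$ and $\hat\QM{}^a_w$ for the quasimap invariants of $M$ and $\hat M$.

Put $\sigma_{-1}(w)=\sum_{l|w}1/l$, with $\sigma_{-1}(w)=0$ if $w$ is not an integer, and
\[S(q)=\sum_{w>0}\sigma_{-1}(w)q^w=-\log\prod_{n>0}(1-q^n).\]
Starting from physical computations of Manschot and Moore \cite{MM} in Vafa--Witten theory, Nesterov conjectured that for $r=2$ and $d=1$
\begin{equation}\label{eq:conj}
\begin{aligned}
\textstyle\sum_w\check\QM{}^0_wq^w&=-(2g-2)\,2^{4g-1}S(q^4),\\
\textstyle\sum_w\check\QM{}^1_wq^w&=(2g-2)\,2^{2g-1}\big(S(q)-S(-q)\big),\\
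\textstyle\sum_w\hat\QM{}^0_wq^w&=-(2g-2)\,2^{2g-1}S(q^4),\\
\textstyle\sum_w\hat\QM{}^1_wq^w&=(2g-2)\big(2^{4g-1}S(q)-2^{2g-1}S(-q)\big).
\end{aligned}
\end{equation}
In \cite{N2} he obtained the second formula, and some invariants of $M$ in prime rank. His argument assumes that certain wall-crossing results for sheaves extend to surfaces with $b_1\neq0$, and for $M$ it requires $w$ to be coprime to $r$. To our knowledge the other three formulas were open. Related recent work, which we do not use, includes \cite{JT} on the quantum cohomology of Hitchin systems and \cite{TY} on instanton moduli spaces.

\subsection{Refinement by the monodromy}

\subsubsection{Monodromy}
We identify $\Gamma$ with $H_1(X,\ZZ_r)$, so that the Weil pairing $W\colon\Gamma\times\Gamma\to\ZZ_r$ is the intersection form. A map $E\to\hat M$ has a monodromy $(\gamma_1,\gamma_2)\in\Gamma^2$ along an oriented basis of $H_1(E,\ZZ)$. Its degrees satisfy
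\begin{equation}\label{eq:flux}
da\equiv w+W(\gamma_1,\gamma_2)\pmod r,
\end{equation}
as we recall in Section \ref{sec:inv}. Fixing the monodromy gives refined Gromov--Witten invariants $\GW_w(\gamma_1,\gamma_2)$. The invariant of $M$ is $\GW_w(0,0)$, and that of $\hat M$ is $r^{-2g}\sum\GW_w(\gamma_1,\gamma_2)$.

\subsubsection{Results}
Let $\mu$ be the M\"obius function, and let $M^{\gamma_1,\gamma_2}$ be the common fixed locus of $\gamma_1$ and $\gamma_2$. Its Euler characteristic is computed in Proposition \ref{prop:euler}.

\begin{theom}[\textbf{\ref{thm:GW}}]
Let $w>0$, define $a$ by \eqref{eq:flux}, and put $k=\gcd(a,r)$. Let $\epsilon=1$ if $\gamma_1,\gamma_2\in k\Gamma$, and $\epsilon=0$ otherwise. Then
\[\GW_w(\gamma_1,\gamma_2)=(2g-2)\Big(\epsilon\,r^{2g}\mu(k)k^{2g-1}\sigma_{-1}(w/k^2)-r^2\sigma_{-1}(w/r)\,\chi(M^{\gamma_1,\gamma_2})\Big).\]
\end{theom}

In particular, the refined invariants do not depend on $d$. The proof of this theorem uses neither quasimaps nor Vafa--Witten theory.

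\subsection{Quasimaps and mirror symmetry}

Passing to quasimaps removes the second term of the formula. Let $J_{2g}(l)$ be the number of elements of order $l$ in $\ZZ_l^{2g}$.

\begin{theom}[\textbf{\ref{thm:QM}}]
Let $w>0$ and $a\in\ZZ_r$, and put $k=\gcd(a,r)$ and $m=r/k$. Then
\begin{align*}
\check\QM{}^a_w&=(2g-2)\,r^{2g}\mu(k)k^{2g-1}\sigma_{-1}(w/k^2)&&\text{if }w\equiv da \bmod r,\\
\hat\QM{}^a_w&=(2g-2)\,r^{2g}\,\frac{\mu(k)}{k}\,\sigma_{-1}(w/k^2)\sum_{l|m,\ m|l(w-da)}\frac{J_{2g}(l)}{l}&&\text{if }\gcd(k,m)=1.
\end{align*}
In the remaining cases the invariants vanish.
\end{theom}

\begin{expl}
Take $r=2$ and $d=1$. If $a=0$, then $k=2$ and we get the first and third lines of \eqref{eq:conj}. If $a=1$, then $k=1$. The sum over $l$ is $(2^{2g}+1)/2$ for $w$ odd and $(2^{2g}-1)/2$ for $w$ even, and we get the second and fourth lines. Thus all of \eqref{eq:conj} holds.
\end{expl}

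Write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$ and $\zeta=\ee(1/r)$. Twisting by the $e$-th power of the gerbe gives the series
\[\check Z_{d,e}(\tau)=\sum_{a,w}\zeta^{ea}\,w\,\check\QM{}^a_w\,q^w,\qquad
\hat Z_{d,e}(\tau)=\sum_{a,w}\zeta^{ea}\,w\,\hat\QM{}^a_w\,q^w,\qquad q=\ee(\tau/r).\]

\begin{theom}[\textbf{\ref{thm:mirror}}]
Each of these series becomes modular of weight two and level $r$ after adding a unique term of the form $A+A'/\operatorname{Im}\tau$. If $d$ and $e$ are both coprime to $r$, the completed series satisfy
\[\check Z^*_{d,e}(-1/\tau)=\tau^2\,\hat Z^*_{e,-d}(\tau).\]
\end{theom}

As in \cite{HT}, the degree of the bundles and the power of the gerbe trade places.

\begin{rem}
The conjectures of \cite{N1} also concern $d=0$, where the target is an Artin stack and the invariants are defined through semistable sheaves on $X\times E$. We prove nothing about that case. For $r=2$, Theorem \ref{thm:mirror} is the part of Nesterov's mirror relation which involves only $d=1$.
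\end{rem}

\subsection{Ideas of proof}

Degenerating $E$ expresses $\GW_w(\gamma',\gamma)$ as a trace on the homology of the fixed locus $M^\gamma$. The Weil pairing splits this homology into pieces indexed by $\kappa\in\Gamma$. By the endoscopic decomposition of Maulik and Shen, the piece $(\gamma,\kappa)$ vanishes unless the order of the subgroup $\gen{\gamma,\kappa}$ divides $r$.

When the order is exactly $r$, the piece has a single support in the Hitchin base, whose general point is a nodal spectral curve. Near such a point, $M$ is covered by a product of toric surfaces, where rational curves can be counted directly.

We do not analyse the other pieces, which include the whole $\Gamma$-invariant cohomology of $M$. Instead we use that the invariants do not depend on the basis of $H_1(E,\ZZ)$. An elementary statement about finite symplectic modules shows that this symmetry determines the missing traces.

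\subsection{Future directions}

Formula \eqref{eq:twisted} below makes sense for all pairs $(d,e)$. For $r=2$ and $d=0$ it reproduces the series conjectured in \cite{N1}. It is therefore a natural candidate for the invariants of non-coprime degree in every rank.

\subsection{Plan of the paper}

Section \ref{sec:alg} contains the finite Fourier analysis. Section \ref{sec:hitchin} describes the fixed loci of $\Gamma$ and their supports in the Hitchin base. In Section \ref{sec:corr} we define the invariants, express them as traces, and study the local model. Section \ref{sec:main} proves the formula for stable maps, and Section \ref{sec:qm} treats quasimaps and mirror symmetry.

\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Functions of two torsion points}

In this section $\Gamma$ is any free $\ZZ_r$-module of rank $2g$ with a perfect alternating form $W$, and $\zeta$ is any primitive $r$-th root of unity. We call a function $F$ on $\Gamma^2$ \emph{invariant} if it is unchanged by the action of $\SL_2(\ZZ)$ on pairs. Its partial Fourier transform and the inversion formula are
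\[F^\vee(\gamma,\kappa)=r^{-2g}\sum_{\gamma'}\zeta^{-W(\gamma',\kappa)}F(\gamma',\gamma),\qquad
F(\gamma',\gamma)=\sum_\kappa\zeta^{W(\gamma',\kappa)}F^\vee(\gamma,\kappa).\]

\begin{prop}\label{prop:unique}
Let $F$ be invariant. If $F^\vee(\gamma,\kappa)=0$ whenever the order of $\gen{\gamma,\kappa}$ is a multiple of $r$, then $F=0$.
\end{prop}

\begin{proof}
The claim is that a linear map is injective, namely the map sending an invariant $F$ to the restriction of $F^\vee$ to such pairs. By the Chinese remainder theorem, this map is the tensor product of the corresponding maps for the primary components of $\Gamma$. We may thus assume $r=p^n$ and argue by induction on $n$. The case $n=0$ is trivial.

Let $n\geq1$. Elements outside $p\Gamma$ have order $r$, so $F^\vee$ is supported on $(p\Gamma)^2$. By inversion, $F$ vanishes unless its second argument lies in $p\Gamma$, and it is periodic under $(p\Gamma)^\perp=\Gamma[p]$ in its first argument. By invariance, both properties hold for both arguments. If $n=1$, then $F$ is constant and supported at the origin, hence zero.

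If $n\geq2$, then $F$ comes from an invariant function $\bar F$ on pairs in $\bar\Gamma=p\Gamma/\Gamma[p]$, a free symplectic module over $\ZZ_{p^{n-2}}$. On $(p\Gamma)^2$, the function $F^\vee$ is a nonzero multiple of the pull-back of $\bar F^\vee$.

Every pair $(\bar\gamma,\bar\kappa)$ has a lift which generates a non-cyclic group. Indeed, a lift generating a cyclic group has the form $(\gamma,0)$ after a change of basis of $\ZZ^2$. Adding elements of $\Gamma[p]$, we can make $\gamma$ nonzero and replace $0$ by an element outside $\gen\gamma$. For a non-cyclic lift, $|\gen{\gamma,\kappa}|=p^2|\gen{\bar\gamma,\bar\kappa}|$. Hence $\bar F$ satisfies the hypothesis for $p^{n-2}$, and $\bar F=0$.
\end{proof}

\subsection{Series attached to subgroups}

For $v=(v_1,v_2)\in\ZZ_r^2$ and a subgroup $L\subset\ZZ_r^2$ of order $r$, put
\[S_v(q)=\sum_{j>0}\ \sum_{l>0,\ l\equiv v_1}\zeta^{v_2j}\,\frac{q^{jl}}{l},\qquad S_L=\sum_{v\in L}S_v .\]
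Note that $rS_0(q)=S(q^r)$. Every such $L$ is generated by $(k,c)$ and $(0,m)$, for some factorization $r=km$ and some integer $c$. Then $l$ runs over the multiples of $k$, and summing over the multiples of $(0,m)$ forces $k|j$. This gives
\begin{equation}\label{eq:SL}
S_L(q)=S(\zeta^{ck}q^{k^2}).
\end{equation}
If $\gen{\gamma,\kappa}$ has order $r$, so does the subgroup
\[L(\gamma,\kappa)=\{(W(\alpha,\gamma),W(\alpha,\kappa)):\alpha\in\Gamma\}\subset\ZZ_r^2.\]

We write $k\|r$ if $r=km$ with $\gcd(k,m)=1$. For such $k$ and for $w\in\ZZ$, define
\[\Phi_{k,w}(\gamma_1,\gamma_2)=
\begin{cases}\mu(k)k^{2g-1}&\text{if $\gamma_1,\gamma_2\in k\Gamma$ and $w+W(\gamma_1,\gamma_2)$ is coprime to $m$,}\\0&\text{otherwise.}\end{cases}\]
These functions are invariant, and so are
\[\Psi_0=\sum_{k\|r}\Phi_{k,0},\qquad\Psi=\sum_{w>0}\sum_{k\|r}\sigma_{-1}(w/k^2)\,\Phi_{k,w}\,q^w .\]

\begin{rem}\label{rem:single}
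Define $a$ by \eqref{eq:flux}. If $k^2|w$ and $\gamma_1,\gamma_2\in k\Gamma$, then $a\in k^2\ZZ_r$. In that case, $k=\gcd(a,r)$ holds if and only if $k\|r$ and $a$ is coprime to $m$. So only $k=\gcd(a,r)$ contributes to the coefficient of $q^w$ in $\Psi$. This coefficient is $\mu(k)k^{2g-1}\sigma_{-1}(w/k^2)$ if $\gamma_1,\gamma_2\in k\Gamma$, and zero otherwise.
\end{rem}

For $x\in\ZZ_r^2$, let $\one_x$ be the indicator function of $\{(x_1\eta,x_2\eta):\eta\in\Gamma\}\subset\Gamma^2$.

\begin{prop}\label{prop:fourier}
With $x$ running over the elements of order $r$ in $\ZZ_r^2$, we have
\begin{equation}\label{eq:fourier}
\Psi_0^\vee=\frac1r\sum_x\zeta^{x_2}\,\one_x,\qquad\Psi^\vee=\frac1r\sum_x\zeta^{x_2}\,\one_x\,S_{\gen x}.
\end{equation}
In particular, both vanish at $(\gamma,\kappa)$ unless $|\gen{\gamma,\kappa}|$ divides $r$. If $|\gen{\gamma,\kappa}|=r$, then $\Psi^\vee(\gamma,\kappa)=S_{L(\gamma,\kappa)}\,\Psi_0^\vee(\gamma,\kappa)$.
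\end{prop}

\begin{proof}
Let $c_m$ be the Ramanujan sum. The indicator function of the integers $y$ coprime to $m$ is $\frac1m\sum_{b\in k\ZZ_r}c_m(b)\zeta^{by}$. Since $(k\Gamma)^\perp=m\Gamma$, summing over $\gamma'\in k\Gamma$ gives
\[\Phi_{k,w}^\vee(\gamma,\kappa)=\frac1r\sum_{b\in k\ZZ_r}\mu(k)c_m(b)\,\zeta^{bw}\,\one[\gamma\in k\Gamma,\ \kappa-b\gamma\in m\Gamma].\]
The subgroup $L_{k,b}$ generated by $(k,bk)$ and $(0,m)$ is cyclic of order $r$. The last factor above is $\one_x$ for any generator $x$ of it, and the sum of $\zeta^{x_2}$ over its generators is $\mu(k)c_m(b)$. By \eqref{eq:SL}, $\sum_w\sigma_{-1}(w/k^2)\zeta^{bw}q^w=S_{L_{k,b}}$. This proves \eqref{eq:fourier} with $x$ restricted to the generators of the groups $L_{k,b}$.

These generators are the $x$ such that $x_1$ is a unit or zero modulo each prime power $p^n\|r$. For any other $x$ of order $r$, there is a prime $p$ with $p^2|r$ and $p\nmid x_2$. The generators of $\gen x$ then contribute a multiple of $c_r(x_2)=0$.

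Finally, if $(\gamma,\kappa)=(x_1\eta,x_2\eta)$, then $\gen{\gamma,\kappa}=\gen\eta$. If moreover $\eta$ has order $r$, then $L(\gamma,\kappa)=\gen x$.
\end{proof}

\section{The Hitchin fibration and its fixed loci}\label{sec:hitchin}

Let $h\colon M\to B$ be the Hitchin map. It is proper and $\Gamma$-invariant, and $B$ is an affine space. We write Jacobians as $H_1(-,\RR)/H_1(-,\ZZ)$, so that the norm is the push-forward and the pull-back is the transfer.

\subsection{Fixed loci}\label{sec:fixed}

We recall the description of $M^\gamma$ from \cite[\S7]{HT} and \cite[\S1]{MS}. Let $\gamma$ have order $m$, put $k=r/m$, and let $\pi\colon X'\to X$ be the associated cyclic \'etale cover. Let $M(\pi)$ be the moduli space of stable Higgs bundles of rank $k$ on $X'$ whose push-forward lies in $M$. The Galois group acts freely on $M(\pi)$, with quotient $M^\gamma$.

Let $M'\subset M(\pi)$ be an $\SL_k$ moduli space of $X'$, and put $\Gamma'=\Pic^0(X')[k]$. Let $V'$ be the space of one-forms on $X'$ with trace zero on $X$, and let $P=\{N\in\Pic^0(X'):\Nm(N)^k\cong\cO\}$. Tensoring by line bundles and adding one-forms gives
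\begin{equation}\label{eq:Mpi}
M(\pi)=(M'\times P\times V')/\Gamma',
\end{equation}
and $\Gamma$ acts through $\pi^*\colon\Gamma\to P$. The map $k\pi_*$ identifies
\[\pi_0(P)=H_1(X,\ZZ)/k\pi_*H_1(X',\ZZ)=\Gamma/k\gamma^\perp.\]
Here $\Gamma\to\pi_0(P)$ is the quotient map, and $\Gamma'\to\pi_0(P)$ is induced by $\pi_*$. In particular, the components of $M(\pi)$ form a torsor under $\Gamma/\gamma^\perp\cong\ZZ_m$.

If $\alpha$ generates the Galois group, then $\ker\Nm$ consists of the bundles $\alpha^*N\otimes N^{-1}$ with $N\in\Pic(X')$, and its $m$ components are indexed by $\deg N\bmod m$. Taking determinants, $\alpha$ shifts the components of $M(\pi)$ by $d$. So the Galois group permutes them simply transitively.

\subsection{Euler characteristics}

\begin{prop}\label{prop:euler}
We have $\chi(M^{\gamma_1,\gamma_2})=r^{2g-2}\Psi_0(\gamma_1,\gamma_2)$. Explicitly, let $m$ be the exponent of $\gen{\gamma_1,\gamma_2}$ and $k=r/m$. The Euler characteristic is $m^{2g-2}\mu(k)k^{4g-3}$ if $W(\gamma_1,\gamma_2)$ has order $m$, and zero otherwise.
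\end{prop}

\begin{proof}
Since $W(\gamma_1,\gamma_2)\in k^2\ZZ_r$, it can have order $m$ only if $k\|r$. So the two formulations agree. After a change of basis we may assume that $\gamma=\gamma_2$ has order $m$.

Exactly one Galois element $\alpha$ acts on the components of $M(\pi)$ as $\gamma_1$ does, and it has the same order as $W(\gamma_1,\gamma_2)$. Then $M^{\gamma_1,\gamma_2}$ is the free Galois quotient of $F=\{x\in M(\pi):\alpha x=\gamma_1x\}$. If $\alpha$ is not a generator, the Prym variety of $X'/\gen\alpha\to X$ has positive dimension and acts on $F$ with finite stabilizers. Hence $\chi(F)=0$.

In particular, $\chi(M^\gamma)=0$ for $\gamma\ne0$, and so $\chi(M)=r^{2g}\chi(M/\Gamma)$. Hausel and Rodriguez-Villegas \cite[Corollary 1.1.1]{HRV} proved that $\chi(M/\Gamma)=\mu(r)r^{2g-3}$. This settles the case $m=1$ in every rank.

Suppose now that $\alpha$ is a generator. As $m\gamma_1=0$, we can write $\pi^*\gamma_1=\alpha^*N\otimes N^{-1}$. Comparing the actions on components gives $k\deg N\equiv d\bmod m$. A Higgs bundle lies in $F$ exactly when its twist by $N^{-1}$ is $\alpha$-invariant, that is, when it has the form $\pi^*\mathcal E_0\otimes N$.

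Here $\mathcal E_0$ is a stable trace-free Higgs bundle of rank $k$ on $X$, of degree $(d-k\deg N)/m$, which is coprime to $k$. The $m$-th power of its determinant is prescribed, and $\mathcal E_0$ is unique up to the free action of $\gen\gamma$. Thus $\chi(F)=m^{2g-1}\mu(k)k^{4g-3}$, and we divide by $m$.
\end{proof}

\subsection{Supports}

We denote by a subscript $\kappa$ the summand of a $\Gamma$-module on which $\gamma'$ acts by $\zeta^{-W(\gamma',\kappa)}$. Put
\[\mathcal K_{\gamma,\kappa}=\big(R(h|_{M^\gamma})_*\CC\big)_\kappa,\qquad\text{so that}\qquad H_c^*(B,\mathcal K_{\gamma,\kappa})=H_*(M^\gamma)_\kappa\]
up to regrading by Poincar\'e duality.

A subgroup $K\subset\Gamma$ of order $r$ defines an \'etale cover $\tilde X\to X$ with group $G=\Gamma/K^\perp$. Let $V_K$ be the space of one-forms on $\tilde X$ with trace zero on $X$. Sending a form to its image curve in $T^*X$ defines a finite map $\rho\colon V_K\to B$. We call its image $B_K$.

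We use the following theorem of Maulik and Shen \cite[Theorem 0.3]{MS}: for every $\kappa$, the complex $(Rh_*\CC)_\kappa$ is isomorphic to a shift of a direct summand of $R(h|_{M^\kappa})_*\CC$.

\begin{prop}\label{prop:support}
Let $K=\gen{\gamma,\kappa}$. If $|K|$ does not divide $r$, then $\mathcal K_{\gamma,\kappa}=0$. If $|K|=r$, then $\mathcal K_{\gamma,\kappa}$ is a direct sum of shifted simple perverse sheaves, all with support $B_K$.
\end{prop}

\begin{proof}
Let $h'\colon M'\to B'$ be the Hitchin map of $M'$. The complex $\mathcal K_{\gamma,\kappa}$ is a summand of the $\kappa$-part of the direct image of $\CC_{M(\pi)}$. We compute this direct image from \eqref{eq:Mpi}.

The group $P$ acts on its own cohomology through $\pi_0(P)$. So the $\kappa$-part vanishes unless $\kappa$ is a character of $\Gamma/k\gamma^\perp$. This condition says that $k\kappa\in\gen\gamma$, or equivalently that $|K|$ divides $r$. When it holds, the $\kappa$-part is a sum of shifts of the push-forward of
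\[(Rh'_*\CC)_{\kappa'}\boxtimes\CC_{V'}\]
along the finite map $B'\times V'\to B$. Here $\kappa'=\pm\pi^*\kappa\in\Gamma'$ has order $|K|/m$.

If $|K|=r$, then $\kappa'$ has order $k$ and defines the cover $\tilde X\to X'$. The fixed locus $(M')^{\kappa'}$ is then a finite quotient of a space of rank one Higgs bundles on $\tilde X$, which is the product of a compact manifold and a vector space of one-forms. By the theorem of Maulik and Shen for $M'$, it follows that $\mathcal K_{\gamma,\kappa}$ is a summand of a sum of shifts of $\rho_*\CC_{V_K}$. Since $\rho$ is finite and $V_K$ is smooth and irreducible, this sheaf is a shifted semisimple perverse sheaf whose constituents have support $B_K$.
\end{proof}

\subsection{The general spectral curve of $B_K$}

\begin{lem}\label{lem:nodal}
Let $X$ be very general and let $K=\gen{\gamma,\kappa}$ have order $r$. The spectral curve $\Sigma$ of a general point of $B_K$ is nodal, with normalization $\tilde X$. For each nonzero $\alpha\in G$, it has exactly $r(2g-2)$ nodes with ordered branches $(y,\alpha y)$.
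\end{lem}

\begin{proof}
Let $s\in V_K=\bigoplus_{\eta\in K\setminus0}H^0(X,\omega_X\otimes\eta)$ be general. It suffices to show that each $s-\alpha^*s$ has simple zeros, and that the equations $s(y)=\alpha^*s(y)=\alpha'^*s(y)$ have no solution for distinct nonzero $\alpha,\alpha'$. The count then follows from $\deg\omega_{\tilde X}=r(2g-2)$.

A point $x$ is a base point of $|\omega_X\otimes\eta|$ exactly when $\eta\cong\cO(x-x')$ for some $x'$. Away from all base points, the values of $s$ on a fibre of $\tilde X\to X$ are arbitrary with sum zero. There, both assertions follow from Bertini's theorem and a dimension count.

Curves with a nonzero torsion class $x-x'$ cover $\PP^1$ with two total ramification points, so they depend on at most $2g-1$ parameters. For $g\geq3$ there are therefore no base points.

Let $g=2$. Each $|\omega_X\otimes\eta|$ is a single divisor $x+x''$, and the divisor for $-\eta$ is its hyperelliptic conjugate. On a very general $X$, embedded in its Jacobian by a Weierstrass point, the only torsion points are the Weierstrass points \cite[Theorem 7.1]{PS}. It follows that $x\ne x''$, which gives the simple zeros. It also follows that, if $x$ lies on the divisors of both $\eta$ and $-\eta$, then $x$ and $x''$ are Weierstrass points and $2\eta=0$.

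It remains to see that the two equations do not both vanish identically on $V_K$ at a point above some $x$. If they did, $x$ would lie on the divisor of every $\eta$ outside a subgroup of $K$ of index at least three. These $\eta$ generate $K$ and have order two. So $K\cong\ZZ_2^2$, and its nonzero elements are $x_i-x$ for four distinct Weierstrass points $x,x_1,x_2,x_3$. Their sum is zero, so $x_1+x_2\sim x+x_3$. This is impossible.
\end{proof}

\section{Genus one invariants and genus zero correspondences}\label{sec:corr}

\subsection{The invariants}\label{sec:inv}

Write $E=\CC/(\ZZ\varpi_1+\ZZ\varpi_2)$ with a positively oriented basis. A map $E\to\hat M$ has monodromy $(\gamma_1,\gamma_2)$ if its lift $f\colon\CC\to M$ satisfies $f(z+\varpi_i)=\gamma_if(z)$.

Such a map gives a projective bundle on $X\times E$. Topologically this comes from a vector bundle, whose $c_1$ has K\"unneth components $d$, $\pm(\gamma_1,\gamma_2)$ and $a$ modulo $r$. The degree of $\Theta$ is half the discriminant:
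\[w=rc_2-(r-1)\frac{c_1^2}2\equiv\frac{c_1^2}2\equiv da-W(\gamma_1,\gamma_2)\pmod r.\]
This is \eqref{eq:flux}.

The group $\CC^*$ scales the Higgs field and has proper fixed locus, so we define integrals by virtual localization. For nonconstant maps, the symplectic form gives a surjection from the obstruction sheaf to a trivial line bundle of weight $\hbar$. The kernel defines a reduced class, with $[\ ]^{\rm vir}=\hbar[\ ]^{\rm red}$; see \cite{BMO,KL}.

\begin{defi}
Let $\Mbar_E(w,\gamma_1,\gamma_2)$ be the part with monodromy $(\gamma_1,\gamma_2)$ of the fibre of $\Mbar_{1,1}(\hat M,w)\to\Mbar_{1,1}$ over $(E,0)$, the marking being non-stacky. For $w>0$, define $\GW_w(\gamma_1,\gamma_2)\in\QQ$ by
\[\hbar\,\GW_w(\gamma_1,\gamma_2)=\frac{r^{2g}}{w}\int_{[\Mbar_E(w,\gamma_1,\gamma_2)]^{\rm vir}}\ev^*\Theta .\]
\end{defi}

By the divisor equation, this counts maps modulo translations. The sign of the equivariant parameter is a convention. With ours, the invariants of odd degree in rank two agree with those of \cite{N2}.

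By deformation invariance, $\GW_w$ does not depend on $X$ or on $(\varpi_1,\varpi_2)$. Changing the basis of the lattice shows that \emph{$\GW_w$ is an invariant function on $\Gamma^2$.}

\subsection{The trace formula}

Let $\gamma$, of order $m$, act on a holomorphic symplectic manifold $Y$, preserving the form. Let $\Mbar_\gamma(Y)$ parametrize $\gamma$-equivariant stable maps $R\to Y$ from connected two-pointed curves of genus zero. We require the action on $R$ to be balanced, to fix the markings, and to be free away from the markings and the nodes separating them. We also require $\gamma$ to act by $\ee(1/m)$ on the tangent line at the first marking.

These are the two-pointed twisted maps with monodromy $\gamma,\gamma^{-1}$ and a chosen lift of the first marking \cite{AGV,JKK}. The class of such a map is $\frac1m[R]$, and the reduced dimension is $\dim Y^\gamma$. For $Y=M$, put
\[\sC_w=m\,(\ev_1,\ev_2)_*[\Mbar_\gamma(M,w)]^{\rm red}\in H^{\rm BM}_{2\dim M^\gamma}(M^\gamma\times_BM^\gamma).\]
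The class lives on the fibre product because $B$ is affine. It defines a $\Gamma$-equivariant endomorphism of $R(h|_{M^\gamma})_*\CC$ of degree zero \cite[\S8.6]{CG}. We let it act on $H_*(M^\gamma)$ from the first marking to the second.

The next formula is the orbifold form of a standard degeneration argument; compare \cite{OP,N1}.

\begin{prop}\label{prop:trace}
We have $\GW_w^\vee(\gamma,\kappa)=\str\big(\sC_w\,|\,H_*(M^\gamma)_\kappa\big)$, where $\str$ is the supertrace.
\end{prop}

\begin{proof}
The number $w\hbar\,\GW_w(\gamma',\gamma)$ is the integral of $\ev^*\Theta$ over the virtual fibre of $\Mbar_{1,1}(\hat M,w)\to\Mbar_{1,1}(B\Gamma)$ at a point. Taking this fibre amounts to choosing a lift of the marking to the $\Gamma$-cover, which accounts for the factor $r^{2g}$.

Move the point to the boundary by taking $\varpi_2=2\pi\sqrt{-1}$ and $\varpi_1\to+\infty$. By the splitting axiom \cite{AGV,JKK}, we obtain an integral over three-pointed maps of genus zero with a lift of the third marking, subject to the condition $\ev_2=\gamma'\ev_1$. These three-pointed maps form the universal curve $R$ over $\Mbar_\gamma(M,w)$, and $\Theta$ has degree $mw$ on its fibres. Hence $\GW_w(\gamma',\gamma)$ is the equivariant intersection number of $\sC_w$ with the graph of $\gamma'$.

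This number is the supertrace of $(\gamma')_*^{-1}\sC_w$ on localized equivariant homology. The variety $M^\gamma$ is smooth and semiprojective, so its equivariant homology is free over $\CC[\hbar]$. As the operator preserves degrees, we can compute its supertrace at $\hbar=0$. The result follows by Fourier inversion.
\end{proof}

In the same way, the Lefschetz formula and Proposition \ref{prop:euler} give
\begin{equation}\label{eq:lef}
\chi\big(H_*(M^\gamma)_\kappa\big)=r^{2g-2}\,\Psi_0^\vee(\gamma,\kappa).
\end{equation}

\subsection{The Tate surface}

Let $\cT$ be the toric surface glued from the planes with coordinates $(t^n\xi,\,t^{1-n}\xi^{-1})$ for $n\in\ZZ$, with symplectic form $dt\wedge d\xi/\xi$. The fibre $t=0$ is an infinite chain of lines joining the origins $p_n$ of these planes. The automorphism $s(t,\xi)=(t,\xi/t)$ sends $p_n$ to $p_{n+1}$.

Let $\gamma$ act by $\xi\mapsto\ee(\theta)\xi$, where $m\theta\in\ZZ$. We define correspondences on $\cT^\gamma$ as above, and record the degree with a variable $Q$, giving degree one to each line.

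\begin{prop}\label{prop:tate}
The sum of these correspondences acts on $H_*(\cT^\gamma)$ by
\[\sum_{j>0}\Bigg(\sum_{D\in\theta+\ZZ,\ D>0}\frac{Q^{jD}}{D}\,s^j+\sum_{D\in-\theta+\ZZ,\ D>0}\frac{Q^{jD}}{D}\,s^{-j}-2\sum_{D\in\ZZ,\ D>0}\frac{Q^{jD}}{D}\Bigg).\]
\end{prop}

\begin{proof}
We use the deformation argument of \cite{BKL}; see also \cite{BMO}. A finite part of the chain lies in the resolution of $xy=t^N$. The reduced class of this surface is the virtual class of the threefold obtained by restricting the simultaneous resolution of $xy=\prod(t-c_n)$ to a general line through the origin of the base.

The rotation acts on the whole family, fibre by fibre. Move the line to a general affine line. The compact curves of the threefold are then disjoint rational curves, one for each chain $\beta$ from $p_n$ to $p_{n+j}$. Each is a $\PP^1$ with coordinate $\xi$ and with equivariant normal bundle $\cO(-[0])\oplus\cO(-[\infty])$. It remains to count the maps of degree $D$ to such a curve.

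Suppose that $\theta\in\ZZ$. Forgetting the cover of the source has degree $1/m$. The multiple cover formula $1/D^3$ and the divisor equation then give the correspondence $\frac1D[\beta]\times[\beta]$. Summed over the chains of length $j$, the operator $x\mapsto(x\cdot\beta)\beta$ on $H_2(\cT)$ is $s^j+s^{-j}-2$. Both sides of the claim vanish on $H_0(\cT)$.

Suppose that $\theta\notin\ZZ$, so that $\cT^\gamma=\{p_n\}$. We localize with respect to the torus scaling $\xi$, with tangent weight $1$ at $0$, as in \cite{FP}. At each of $0$ and $\infty$, one summand of the normal bundle has weight zero and trivial $\gamma$-action. A fixed locus therefore contributes zero if its graph, for the quotient curve $R/\gen\gamma$, has a vertex with two or more edges. Only graphs with one edge remain, and they are of two kinds.

\emph{The markings map to different points.} Say the first maps to $0$. The map is $\xi=u^{mD}$ with $D\in\theta+\ZZ$, and it has $mD$ automorphisms. The weights of the invariant deformations are $i/D$ with $0<|i|<D$, and so are those of the invariant obstructions. After multiplication by $m$, the contribution is $1/D$. If the first marking maps to $\infty$, we replace $\theta$ by $-\theta$.

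\emph{The markings map to the same point.} They lie on a contracted component, with $m$ tails of integer degree $D$ attached. There are again $mD$ automorphisms. The edge has deformation weights $i/D$ with $1<|i|\le D$ and obstruction weights $i/D$ with $0<|i|<D$, which contribute $1/D^2$. Moving the node and smoothing it contribute a factor $D^2$. The contracted component has no invariant cohomology in the two directions where $\gamma$ acts nontrivially. The gluing condition at the node therefore contributes the product $-1$ of their weights. After multiplication by $m$, the total is $-1/D$.

Each $p_n$ is an end of exactly two chains of length $j$. Summing over the chains gives the formula.
\end{proof}

\subsection{Uniformization near a nodal fibre}

Let $b\in B_K$ be general, with spectral curve $\Sigma$ as in Lemma \ref{lem:nodal}. Number its nodes $1,\dots,\delta$, and put $n=\dim B-\delta=\dim B_K$.

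Let $p\colon\Sigma'\to X$ be a nearby smooth spectral curve. Its Hitchin fibre is a torsor under the torus with lattice $\ker p_*\subset H_1(\Sigma',\ZZ)$. An element $\gamma'\in\Gamma$ acts on it as the translation by $\frac1rp^!\gamma'$, where $p^!$ is the transfer of an integral lift.

Let $\nu_i$ be the vanishing cycles. Choose classes $\lambda_i$ with $\lambda_i\cdot\nu_{i'}$ equal to $1$ for $i=i'$ and to $0$ otherwise, and put $\alpha_i=p_*\lambda_i\in\Gamma$. Up to sign, the image of $\alpha_i$ in $G$ is the element relating the two branches of the $i$-th node.

The next lemma is a symplectic form of Mumford's uniformization \cite{Mu}.

\begin{lem}\label{lem:unif}
There are arbitrarily small polydiscs $U$ centred at $b$ such that the universal cover of $M_U=h^{-1}(U)$ is symplectomorphic to
\[Y=\cT_\varepsilon^{\,\delta}\times T^*\Delta^n,\]
where $\cT_\varepsilon=\{|t|<\varepsilon\}\subset\cT$ and $\Delta$ is a disc. The deck group $\Lambda$ is free abelian, and the following hold.
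\begin{enumerate}
\item Each $\gamma\in K$ lifts to the rotation by $\zeta^{W(\alpha_i,\gamma)}$ in the $i$-th factor, for all $i$.
\item The element $-\alpha_i$ has a lift which commutes with these rotations and is homotopic, equivariantly for them, to the shift $s_i$ of the $i$-th factor.
\item The class $\Theta$ has degree $r$ on each line of the chains.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1: The group action.} The space $M_U$ is a fibre of the determinant map from the relative compactified Jacobian to $\Pic^d(X)$. The compactified Jacobian of $\Sigma$ is obtained from a $(\PP^1)^\delta$-bundle over the Jacobian of $\tilde X$, by gluing opposite divisors with translations \cite[\S13]{OS}. Hence $\Lambda=\ker p_*/\gen{\nu_1,\dots,\nu_\delta}$, which is free. Moreover, the central fibre of the universal cover $\tilde M$ is the product of $\delta$ infinite chains of lines with $\CC^n$. We call the components of its smooth locus \emph{sheets}. They are indexed by $\ZZ^\delta$.

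The Hamiltonian flows of the functions on $U$ give the action of the relative generalized Prym variety. The periods $t_i$ of the tautological one-form along the $\nu_i$ are smoothing parameters for the nodes. Suitably normalized, they generate an action of $(\CC^*)^\delta$ in which $\ee(\theta)$, in the $i$-th factor, translates by $\theta\nu_i$. Complete them to coordinates $(t_i,u_j)$ on $U$. The flows give an action of $H=(\CC^*)^\delta\times\CC^n$ on $\tilde M$. By the description of $\Lambda$, it is simply transitive on the smooth fibres.

\textbf{Step 2: Charts.} Take a point of the central fibre fixed by $(\CC^*)^\delta$. The nonzero tangent weights there are the $\delta$ basic characters and their inverses, and the $du_j$ are independent. The equivariant Darboux theorem gives coordinates $(x_i,y_i,u_j,v_j)$ with $t_i=x_iy_i$, in which $H$ acts by scaling $x_i,y_i$ and translating $v_j$.

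Using the action, we extend these coordinates to an \'etale equivariant map
\[\{|x_iy_i|<\varepsilon,\ |u_j|<\varepsilon\}\longrightarrow\tilde M.\]
It is injective on the smooth fibres, hence an open embedding. We take one such chart for each closed orbit of the central fibre. There are finitely many modulo $\Lambda$, and after shrinking $U$ they cover $\tilde M$.

\textbf{Step 3: Gluing.} Choose a Lagrangian section through one sheet. Acting on it by $H$ identifies $\tilde M$ with $Y$ over $\{\prod t_i\ne0\}$, compatibly with the symplectic forms.

After shrinking $U$, two of our sections through the same sheet differ by a holomorphic map $U\to H$. Inside a chart, the sections with $x_i=1$ and with $y_i=1$ pass through adjacent sheets and differ by the factor $t_i$. Moving from sheet to sheet, we see that on each chart the identification is a toric chart of $Y$, composed with the translation by a holomorphic map $U\to H$. It therefore extends to a surjective local isomorphism $\tilde M\to Y$. This map is injective on a dense open set, so it is an isomorphism.

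\textbf{Step 4: The three properties.} The classes orthogonal to all the $\nu_i$ specialize to classes coming from $\tilde X$. For $\gamma\in K$, they pair to zero with $p^!\gamma$ modulo $r$. Thus $p^!\gamma\equiv\sum_iW(\alpha_i,\gamma)\nu_i$ modulo $r$, which proves (1).

The translation by $\eta=\lambda_i-\frac1rp^!p_*\lambda_i$ is a lift of $-\alpha_i$. It commutes with $H$. So it is a product of shifts $\prod s_{i'}^{e_{i'}}$, composed with the translation by a holomorphic map $U\to H$. When $t_{i'}$ turns counterclockwise around $0$, the logarithm of such a translation changes by $-e_{i'}\nu_{i'}$. By the Picard--Lefschetz formula, $\eta$ changes by $-(\eta\cdot\nu_{i'})\nu_{i'}$. Since $p_*\nu_{i'}=0$, we get $e_{i'}=\lambda_i\cdot\nu_{i'}$. As $U$ is contractible and $H$ is connected, this proves (2).

A line of a chain parametrizes the kernels of the surjections from a fixed sheaf on $\Sigma$ to the skyscraper sheaf at a node. The resulting bundle on $X\times\PP^1$ has $c_1$ pulled back from $X$ and $c_2=1$. Hence $w=r$, which is (3).
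\end{proof}

\section{The formula for stable maps}\label{sec:main}

We can now prove the main result. Write $\GW=\sum_{w>0}\GW_wq^w$.

\begin{theo}\label{thm:GW}
As functions on $\Gamma^2$, we have
\[\GW=(2g-2)\,r^{2g}\big(\Psi-S(q^r)\,\Psi_0\big).\]
\end{theo}

By Remark \ref{rem:single} and Proposition \ref{prop:euler}, this is the statement given in the introduction.

\begin{proof}
We may assume that $X$ is very general. In Steps 1 to 3, fix $(\gamma,\kappa)$ such that $K=\gen{\gamma,\kappa}$ has order $r$. Put $L=L(\gamma,\kappa)$, and define numbers $\phi_w$ by
\[\sum_{w>0}\phi_wq^w=r^2(2g-2)\big(S_L(q)-S(q^r)\big).\]

\textbf{Step 1: The correspondence on the cover.} Take $U$ and $Y$ as in Lemma \ref{lem:unif}, and let $\gamma$ act on $Y$ by the rotation in (1). The other lifts of $\gamma$ have infinite order in a group acting properly, so they have no fixed points. Hence $Y^\gamma\to M_U^\gamma$ is a $\Lambda$-cover.

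Curves of genus zero lift to $Y$, so $\Mbar_\gamma(Y)\to\Mbar_\gamma(M_U)$ is also a $\Lambda$-cover. It is compatible with the obstruction theories and their trivial quotients. It is therefore compatible with the reduced classes in Borel--Moore homology, which can be constructed in the analytic category.

If a map is nonconstant in two factors of $Y$, the two symplectic forms give a surjection from the obstruction sheaf onto $\cO^2$. The reduced class then vanishes \cite{KL}. If it is nonconstant in the $i$-th factor only, the other factors contribute their fixed loci and no obstruction. Indeed, an orbifold line bundle of degree zero on a genus zero curve with two stacky markings has no $H^1$.

It follows that $\sum\sC_wq^w$ acts on $H_*(Y^\gamma)$ as a sum over $i$ of the operators of Proposition \ref{prop:tate}, with
\[s=s_i,\qquad\theta=W(\alpha_i,\gamma)/r,\qquad Q=q^r.\]

\textbf{Step 2: The local eigenvalue.} By Lemma \ref{lem:unif}(2), we may replace $s_i$ by a lift of $-\alpha_i$. So $\sC_w$ acts on $H_*(Y^\gamma)$ as a lift of an explicit element $c_w\in\QQ[\Gamma]$.

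Both $\sC_w$ and this lift are proper $\Lambda$-equivariant correspondences on $Y^\gamma$. They induce correspondences on $Y^\gamma\times_\Lambda\Lambda_\RR$ relative to the torus $\Lambda_\RR/\Lambda$. Thus they act on the spectral sequence
\[H_*\big(\Lambda,H_*(Y^\gamma)\big)\Rightarrow H_*(M_U^\gamma),\]
and they agree on its second page. Hence $\sC_w-c_w$ is nilpotent on $H_*(M_U^\gamma)$.

On the $\kappa$-part, $-\alpha_i$ acts by $\zeta^{W(\alpha_i,\kappa)}$. Put $v=(W(\alpha_i,\gamma),W(\alpha_i,\kappa))\in L$. Substituting $l=rD$ in Proposition \ref{prop:tate}, we find that the $i$-th node contributes $r(S_v+S_{-v}-2S_0)$ to $\sum c_wq^w$. We now sum over the nodes, using Lemma \ref{lem:nodal} and the isomorphism $G\cong L$. The result is
\[r^2(2g-2)\sum_{v\in L}(S_v-S_0)=r^2(2g-2)\big(S_L(q)-S(q^r)\big).\]
So $\sC_w-\phi_w$ is nilpotent on $H_*(M_U^\gamma)_\kappa=H_c^*(U,\mathcal K_{\gamma,\kappa})$.

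\textbf{Step 3: The global trace.} By Proposition \ref{prop:support}, the perverse cohomology sheaves of $\mathcal K_{\gamma,\kappa}$ are intermediate extensions of local systems on a dense open subset of $B_K$. Since $b$ is general, their fibres at $b$ are the groups $H_c^*(U,\mathcal K_{\gamma,\kappa})$, up to a shift.

Hence $\sC_w-\phi_w$ is nilpotent on these local systems, and so on their intermediate extensions. By the perverse spectral sequence, it is nilpotent on $H_*(M^\gamma)_\kappa$. Proposition \ref{prop:trace} and \eqref{eq:lef} now give
\begin{equation}\label{eq:top}
\GW^\vee(\gamma,\kappa)=(2g-2)\,r^{2g}\big(S_L(q)-S(q^r)\big)\,\Psi_0^\vee(\gamma,\kappa).
\end{equation}

\textbf{Step 4: Conclusion.} Let $F$ be the difference of the two sides of the theorem. It is an invariant function. If $|\gen{\gamma,\kappa}|=r$, then $F^\vee(\gamma,\kappa)=0$ by \eqref{eq:top} and Proposition \ref{prop:fourier}. If $|\gen{\gamma,\kappa}|$ does not divide $r$, then $F^\vee(\gamma,\kappa)=0$ by Propositions \ref{prop:support}, \ref{prop:trace} and \ref{prop:fourier}. These two cases include all the orders which are multiples of $r$. By Proposition \ref{prop:unique}, $F=0$.
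\end{proof}

\section{Quasimap invariants and mirror symmetry}\label{sec:qm}

\subsection{Wall-crossing}

A quasimap to $M$ is a map to the rigidified stack of all trace-free Higgs sheaves with fixed determinant, which generically lands in $M$. Quasimaps to $\hat M$ are defined using the quotient of this stack by $\Gamma$. We refer to \cite{N1} for their moduli spaces, their virtual classes, and the trivial quotient of their obstruction sheaves. They have a monodromy satisfying \eqref{eq:flux}. We define $\QM_w(\gamma_1,\gamma_2)$ with the same normalization as $\GW_w$, so that
\[\check\QM{}^a_w=\QM_w(0,0)\ \text{ if }w\equiv da,\qquad
\hat\QM{}^a_w=r^{-2g}\sum_{W(\gamma_1,\gamma_2)=da-w}\QM_w(\gamma_1,\gamma_2).\]

Consider the quasimaps of degree $w$ from $\PP^1$ to $M$ with no base point at $\infty$. Localize their virtual class with respect to the torus acting on $\PP^1$ with tangent weight $z$ at $0$, and push it forward by the evaluation at $\infty$. This defines the vertex $V_w(z)\in H^*_{\CC^*}(M)[z^{\pm1}]$.

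We use Nesterov's wall-crossing formula for $M$ and $\hat M$ \cite[\S10]{N1}, which adapts \cite{Z,N3}. It expresses the quasimap invariant of degree $w$ as a sum over $n\geq0$ and over decompositions $w=w_0+\dots+w_n$ with $w_1,\dots,w_n>0$. Each term is $1/n!$ times the stable map invariant of degree $w_0$ with $n$ additional markings. The $i$-th marking carries the polynomial part of $zV_{w_i}(z)$, evaluated at $z=-\psi_i$. The wall-crossing only exchanges base points with rational tails, so it respects the monodromy.

\begin{prop}\label{prop:wall}
We have $\QM_w(\gamma_1,\gamma_2)=\GW_w(\gamma_1,\gamma_2)+r^2(2g-2)\,\sigma_{-1}(w/r)\,\chi(M^{\gamma_1,\gamma_2})$.
\end{prop}

\begin{proof}
We first argue as for K3 surfaces \cite{N4,Ob}. For $w>0$, the vertex is homogeneous of degree zero and equals $\hbar$ times the reduced vertex. So $V_w=\hbar f_w/z+O(z^{-2})$ for some $f_w\in\QQ$, and the insertions are the constants $\hbar f_w$. By the string equation, the only correction comes from $n=1$ and $w_0=0$. It equals $f_w\,\chi(M^{\gamma_1,\gamma_2})$.

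To find $f_w$, we restrict the reduced vertex to a point of $M$ with smooth spectral curve $\Sigma$. A quasimap through this point is a torsion-free sheaf of rank one on $\Sigma\times\PP^1$. It is therefore a twist of the ideal $I$ of a subscheme of length $\ell$ in $\Sigma\times\mathbb A^1$, and $w=r\ell$. The same description holds in families. So over the locus of smooth spectral curves, the moduli space is a relative Hilbert scheme, and it is smooth.

Let $N=\omega_\Sigma$ be the normal bundle of $\Sigma$ in $T^*X$. The Euler pairing of our sheaf with itself on $T^*X\times\PP^1$ is $\chi(I,I)-\chi(I,I\otimes N)$. Hence the obstruction bundle, of rank $2\ell$, has class
\[\mathsf E_N=\chi(N)-\chi(I,I\otimes N),\]
and the reduced class is $c_{2\ell-1}(\mathsf E_N)$.

Twist $N$ by a formal weight $y$. The equivariant formula of Carlsson and Okounkov \cite[Corollary 1]{CO} for the surface $\mathcal S=\Sigma\times\mathbb A^1$ reads
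\[\sum_\ell Q^\ell\int_{\operatorname{Hilb}^\ell(\mathcal S)}e(\mathsf E_{N\otimes y})=\exp\Big(S(Q)\int_{\mathcal S}c_2(T_{\mathcal S}\otimes N\otimes y)\Big).\]
The integral on the right is
\[\int_\Sigma \frac{y\,(z+y+c_1(\omega_\Sigma))}{z}=\frac yz\,r^2(2g-2).\]
Taking the coefficient of $y$ gives $\sum f_wq^w=r^2(2g-2)S(q^r)$.
\end{proof}

\begin{theo}\label{thm:QM}
We have $\sum_{w>0}\QM_wq^w=(2g-2)\,r^{2g}\,\Psi$. Consequently, $\check\QM{}^a_w$ and $\hat\QM{}^a_w$ are given by the formulas of the introduction.
\end{theo}

\begin{proof}
The identity follows from Theorem \ref{thm:GW} and Propositions \ref{prop:euler} and \ref{prop:wall}. By Remark \ref{rem:single}, it gives the formula for $\check\QM{}^a_w$.

The same remark shows that $\hat\QM{}^a_w$ vanishes unless $k\|r$ and $k^2|w$. In that case, it is $(2g-2)\mu(k)k^{2g-1}\sigma_{-1}(w/k^2)$ times the number of pairs in $k\Gamma\cong\ZZ_m^{2g}$ with Weil pairing $da-w$. By \cite[\S2.2]{BCU}, the number of pairs in a symplectic module $\ZZ_m^{2g}$ with pairing $\theta$ is
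\[m^{2g}\sum_{l|m,\ l\theta=0}\frac{J_{2g}(l)}l .\]
This gives the second formula.
\end{proof}

\subsection{Mirror symmetry}

With $a$ defined by \eqref{eq:flux} and $q=\ee(\tau/r)$, put
\[Z_{d,e}(\gamma_1,\gamma_2;\tau)=\sum_{w>0}\zeta^{ea}\,w\,\QM_w(\gamma_1,\gamma_2)\,q^w .\]
By Fourier inversion, the two series of the introduction are
\begin{equation}\label{eq:two}
\check Z_{d,e}=\sum_\kappa Z_{d,e}^\vee(0,\kappa),\qquad\hat Z_{d,e}=\sum_\gamma Z^\vee_{d,e}(\gamma,0).
\end{equation}

\begin{theo}\label{thm:mirror}
Each series $Z^\vee_{d,e}(\gamma,\kappa;\tau)$ becomes modular of weight two and level $r$ after adding a unique term $A+A'/\operatorname{Im}\tau$. If $d$ and $e$ are coprime to $r$, the completions satisfy
\[Z^{\vee*}_{d,e}(\gamma,\kappa;-1/\tau)=\tau^2\,Z^{\vee*}_{e,-d}(\kappa,-\gamma;\tau).\]
In particular, $\check Z^*_{d,e}(-1/\tau)=\tau^2\hat Z^*_{e,-d}(\tau)$.
\end{theo}

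\begin{proof}
Put $c=ed^{-1}\in\ZZ_r$, so that $ea=cw+cW(\gamma_1,\gamma_2)$. The factor $\zeta^{ea}$ thus replaces $q$ by $\zeta^cq$, and replaces $\kappa$ by $\kappa-c\gamma$ in the Fourier transform.

In \eqref{eq:fourier} we may write $\zeta^{dx_2}$ instead of $\zeta^{x_2}$, by rescaling $x$. We also have $S_{(v_1,v_2)}(\zeta^cq)=S_{(v_1,v_2+cv_1)}(q)$. After the substitution $x_2\mapsto x_2-cx_1$, Theorem \ref{thm:QM} gives
\begin{equation}\label{eq:twisted}
Z^\vee_{d,e}(\gamma,\kappa)=(2g-2)\,r^{2g-1}\sum_x\zeta^{dx_2-ex_1}\,\one_x(\gamma,\kappa)\;q\frac{d}{dq}S_{\gen x}.
\end{equation}

For $L\subset\ZZ_r^2$ of order $r$, consider the lattice
\[\Lambda_L(\tau)=\{v_1\tau+v_2:v\in\ZZ^2,\ v\bmod r\in L\}.\]
If $L$ is generated by $(k,c')$ and $(0,m)$, this lattice is $m(\ZZ\tau_L+\ZZ)$ with $\tau_L=(k\tau+c')/m$. By \eqref{eq:SL}, we have $S_L=S(\ee(\tau_L))$.

Let $G_2^*$ be Hecke's lattice function. It is homogeneous of degree $-2$, and its value on $\ZZ\tau+\ZZ$ is $\frac{\pi^2}3\big(E_2(\tau)-\frac3{\pi\operatorname{Im}\tau}\big)$. Then
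\[q\frac d{dq}S_L=\frac{k^2}{24}\big(1-E_2(\tau_L)\big)=-\frac{r^2}{8\pi^2}\,G_2^*(\Lambda_L(\tau))+\frac{k^2}{24}-\frac r{8\pi\operatorname{Im}\tau}.\]
Dropping the last two terms in each summand of \eqref{eq:twisted} gives the completion. It is unique, because no nonzero function $A+A'/\operatorname{Im}\tau$ is modular of weight two.

Finally, put $x'=(x_2,-x_1)$. Then
\[\Lambda_{\gen x}(-1/\tau)=\tau^{-1}\Lambda_{\gen{x'}}(\tau),\qquad\one_x(\gamma,\kappa)=\one_{x'}(\kappa,-\gamma),\qquad dx_2-ex_1=ex'_2+dx'_1.\]
Substituting these in \eqref{eq:twisted} proves the transformation law. Setting $\gamma=0$ and summing over $\kappa$, the last assertion follows from \eqref{eq:two}.
\end{proof}

\end{document}
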